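\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE COLLAPSING THEOREM FOR THE}
\centerline{\bf K\"AHLER-RICCI FLOW ON ELLIPTIC SURFACES}
\bigskip

{\footnotesize \tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(X,\omega_0)$ be a compact K\"ahler manifold whose canonical bundle $K_X$ is nef. The K\"ahler-Ricci flow
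\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0
\end{equation}
then exists for all time \cite{Ts,TiZha}, and its limit should be a canonical metric on the canonical model of $X$. For surfaces of Kodaira dimension $\nu(X)=0$ or $2$, the limit was described in \cite{Ca,Ts,TiZha}. In the remaining case, $\nu(X)=1$, there is an elliptic fibration $f:X\to\Sigma$ over a curve, and Song and Tian \cite{SoTi1} discovered that the flow shrinks the fibres and converges to a metric on $\Sigma$. The purpose of this paper is to give a short proof of their theorem.

Write $X_s=f^{-1}(s)$. Let $\Sigma_{reg}$ be the set of regular values of $f$, and put $X_{reg}=f^{-1}(\Sigma_{reg})$.

\begin{theorem}[Song-Tian]\label{main}
Let $f:X\to\Sigma$ be a minimal elliptic surface with $\nu(X)=1$, and let $X_{s_i}=m_iF_i$, $1\le i\le k$, be its singular fibres, of multiplicities $m_i\geq 1$. For every K\"ahler metric $\omega_0$ on $X$, the solution $\omega(t)$ of \eqref{flow} exists on $[0,\infty)$ and has the following properties.
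\begin{enumerate}
\item There is a positive current $\omega_\infty$ on $\Sigma$ such that $\omega(t)\to f^*\omega_\infty\in-2\pi c_1(X)$ as currents.

\item $\omega_\infty$ is a smooth K\"ahler metric on $\Sigma_{reg}$, and as currents on $\Sigma$
\begin{equation}\label{gke}
\Ric(\omega_\infty)=-\omega_\infty+\omega_{WP}+\sum_{i=1}^k\frac{m_i-1}{m_i}[s_i].
\end{equation}

\item For each compact set $K\subset X_{reg}$ there is a constant $C_K$ such that, for all $t\ge0$,
\begin{equation}\label{bounds}
\|\omega(t)-f^*\omega_\infty\|_{L^\infty(K)}
+e^t\sup_{s\in f(K)}\big\|\omega(t)|_{X_s}\big\|_{L^\infty}\le C_K,
\end{equation}
the norms being those of $\omega_0$. The scalar curvature of $\omega(t)$ is bounded on $K$ independently of $t$.
\end{enumerate}
\end{theorem}

As in \cite[\S2.2, \S5.1]{SoTi1}, the Weil-Petersson term $\omega_{WP}$ is the curvature of the $L^2$ metric on $f_*K_{X/\Sigma}$. Definition \ref{currents} and Remark \ref{atoms} give the precise meaning of \eqref{gke} at the points $s_i$. Our proof also shows that the K\"ahler potentials converge uniformly on all of $X$, and it recovers the later result of \cite{SoTi3} that the scalar curvature is bounded on all of $X$.

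More is now known about this flow. The convergence is locally smooth on $X_{reg}$ \cite{FoZh,ToWeYa,HeLeTo} and holds in the Gromov-Hausdorff sense \cite{SoTiZh,LeToZh}. Those results start from the estimates behind Theorem \ref{main}, and we neither use nor reprove them. The shortest earlier route to Theorem \ref{main} that we know combines \cite{SoTi1,SoTi2,SoTi3,FoZh}; see also the exposition in \cite{To}. We shorten it in three places.

\medskip
\noindent{\it The potential.} In the earlier proofs the potential is first bounded, by Moser iteration and the $\alpha$-invariant \cite{SoTi1} or by pluripotential theory \cite{DePa,EyGuZe1}. Convergence is then proved with an upper and a lower barrier. We get the bound and the convergence together, from one lower barrier and one integration. Barriers made of a cut-off semi-flat potential and a logarithmic pole, the latter going back to Tsuji \cite{Ts}, appear in \cite{SoTi1,SoTi2}; see also \cite{EyGuZe2}. We add a small multiple of the bounded cone potential $|s|^\beta$. It supplies the missing volume near the singular fibres, so that the pole can be removed at no cost.

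\medskip
\noindent{\it The metric.} The earlier second order estimate uses a bound for the oscillation of the potential on each fibre, the evolution of its fibre average, and a weighted Aubin-Yau computation. We replace these by the Schwarz lemma for the linear fibre coordinate $z$ on the local universal cover. This cover and the scale $|z|\sim e^{t/2}$ are familiar from \cite{GrToZh,FoZh,HeTo}, where they are used once the second order estimate is known. Here they are used to prove it.

\medskip
\noindent{\it The scalar curvature.} Following Perelman's argument \cite{SeTi}, the papers \cite{SoTi1,ZhZ,SoTi3} prove two successive estimates of Cheng-Yau type for the Ricci potential. We use the same quantities, but in a single linear combination, as in Bernstein's method.

\medskip
Two further steps are borrowed, and are proved again below. One is the parabolic Schwarz lemma of \cite{SoTi1}, modelled on Yau's \cite{Ya1}, which we apply as in \cite{SoTi3}. The other is the use of the lower scalar curvature bound to control the time derivative of the potential, as in \cite{ToWeYa}. Besides standard facts about the flow, elliptic equations and blow-ups, we quote only the three theorems stated in Section \ref{prelim}. All of them predate \cite{SoTi1}, and none concerns collapsing.

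\section{Preliminaries}\label{prelim}

Functions and forms on $\Sigma$ are identified with their pullbacks to $X$. The letters $C$ and $c$ denote positive constants that are independent of $t$ and may change from line to line.

\subsection{Minimal elliptic surfaces}

\begin{theorem}[Kodaira; {\cite[V.9, V.12]{BaHuPeVa}}]\label{kodaira}
Let $f:X\to\Sigma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $L=f_*K_{X/\Sigma}$ is a line bundle, and the natural map $f^*(K_\Sigma\otimes L)\to K_X$ has zero divisor $\sum(m_i-1)F_i$. Moreover $\deg(K_\Sigma\otimes L)+\sum(1-1/m_i)>0$.
\item Over a small disc $B\subset\Sigma_{reg}$, the surface $f^{-1}(B)$ is the quotient of $B\times\mathbf C$ by the maps $(s,z)\mapsto(s,z+p+q\tau(s))$, $p,q\in\mathbf Z$, where $\tau$ is holomorphic and $\operatorname{Im}\tau>0$.
\end{enumerate}
\end{theorem}

By the first part, $-2\pi c_1(X)$ contains the pullback of a K\"ahler form $\chi$ on $\Sigma$. In particular $K_X$ is nef. Let $a=\int_{X_s}\omega_0$, which is independent of $s$, and let $\Omega$ be the smooth volume form on $X$ with
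\[
\ddbar\log\Omega=\chi,\qquad \int_X\Omega=2a\int_\Sigma\chi .
\]

We need the Aubin-Yau theorem only in its classical one-dimensional case.

\begin{theorem}[\cite{Au,Ya2}]\label{ay}
For every smooth positive function $F'$ on $\Sigma$, the equation $\chi+\ddbar\phi=F'e^{\phi}\chi$ has a smooth solution $\phi$.
\end{theorem}

The classification of singular fibres will not be needed. In its place we use the following case of the \L ojasiewicz gradient inequality.

\begin{lemma}\label{loj}
There is $\beta\in(0,1]$ such that, if $s$ is a coordinate centred at $s_i$, then near $X_{s_i}$
\[
\Omega\le C|s|^{2\beta-2}\,\ii\,ds\wedge d\bar s\wedge\omega_0 .
\]
\end{lemma}

\begin{proof}
The assertion is that $|ds|_{\omega_0}\ge c|s|^{1-\beta}$. Let $\pi$ be a composition of point blow-ups after which the fibre has normal crossings. Since $d\pi$ is bounded, it suffices to prove the inequality for $s\circ\pi$ in finitely many charts where $s\circ\pi=x^py^q$. If $q=0$, or if $p,q\ge1$ and $|x|\le|y|$, then
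\[
|\partial_x(x^py^q)|=p\,|x^py^q|/|x|\ge|x^py^q|^{1-1/(p+q)} .
\]
The other cases are symmetric. Take for $\beta$ the least value of $1/(p+q)$ that occurs.
\end{proof}

\subsection{Reduction of the flow}

\begin{theorem}[\cite{Ts,TiZha}]\label{longtime}
On a compact K\"ahler manifold with $K_X$ nef, \eqref{flow} has a smooth solution on $[0,\infty)$ for every initial K\"ahler metric.
\end{theorem}

Let $\omega=\omega(t)$ be this solution. Define $\omega_t$, $u$ and $\varphi$ by
\begin{equation}\label{ma}
\omega_t=(1-e^{-t})\chi+e^{-t}\omega_0,\qquad
\dot\varphi+\varphi=u=\log\frac{e^t\omega^2}{\Omega},\qquad\varphi(0)=0 .
\end{equation}
Then $\Ric(\omega)=-\chi-\ddbar u$. Hence $e^t(\omega-\omega_t-\ddbar\varphi)$ is independent of $t$, and so
\[
\omega=\omega_t+\ddbar\varphi .
\]

From now on, pointwise norms are taken with respect to $\omega$, and we write
\[
\Delta=\tr_\omega\ddbar,\qquad R=\tr_\omega\Ric(\omega),\qquad T=\tr_\omega\chi .
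\]
The definitions give
\begin{equation}\label{evol}
\dot u=-R-1,\qquad \heat u=T-1,\qquad \heat\varphi=\dot\varphi-2+\tr_\omega\omega_t .
\end{equation}
The scalar curvature satisfies the usual equation
\begin{equation}\label{evolR}
\heat R=|\Ric|^2+R,\qquad\text{where } |\Ric|^2\ge\tfrac12R^2 .
\end{equation}
By the maximum principle $R\ge\min(-2,\min_XR(0))$. Thus
\begin{equation}\label{lowerR}
R\ge-C,\qquad \dot u\le C .
\end{equation}

\section{A parabolic Schwarz lemma}

Both the Schwarz lemma and the gradient estimate come from the following local Bochner formula. Here $\nabla$ and $\overline\nabla$ are the $(1,0)$ and $(0,1)$ parts of the connection.

\begin{lemma}\label{bochner}
For any smooth complex-valued function $v$ of space and time,
\[
\heat|\partial v|^2=|\partial v|^2-|\nabla\partial v|^2-|\overline\nabla\partial v|^2
+2\operatorname{Re}\langle\partial\heat v,\partial v\rangle .
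\]
\end{lemma}

\begin{proof}
The flow equation and the commutation of covariant derivatives give, respectively,
\begin{align*}
\partial_t|\partial v|^2&=\Ric(\partial v,\partial v)+|\partial v|^2
 +2\operatorname{Re}\langle\partial\dot v,\partial v\rangle,\\
\Delta|\partial v|^2&=\Ric(\partial v,\partial v)+|\nabla\partial v|^2+|\overline\nabla\partial v|^2
 +2\operatorname{Re}\langle\partial\Delta v,\partial v\rangle .
\end{align*}
Subtract the second line from the first.
\end{proof}

\begin{corollary}\label{schwarz}
If $h$ is a local holomorphic function, independent of $t$, then
\begin{equation}\label{sch1}
\heat\log|dh|^2\le1\qquad\text{where }dh\ne0 .
\end{equation}
Moreover,
\begin{equation}\label{sch2}
\heat\log T\le1+CT\qquad\text{where }T>0 .
\end{equation}
\end{corollary}

\begin{proof}
Since $\heat h=0$ and $\overline\nabla\partial h=0$, we have $\heat|dh|^2=|dh|^2-|\nabla dh|^2$ and $\big|\partial|dh|^2\big|\le|\nabla dh|\,|dh|$. These imply \eqref{sch1}. Locally $\chi=e^{\gamma(s)}\ii\,ds\wedge d\bar s$, so $\log T=\gamma+\log|ds|^2$, and $-\Delta\gamma=\tr_\omega\Ric(\chi)\le CT$. This gives \eqref{sch2}.
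\end{proof}

\section{The generalized K\"ahler-Einstein metric}

The objects in this section are those of \cite[\S5]{SoTi1}. Define a smooth function $F$ on $\Sigma_{reg}$ by $f_*\Omega=2aF\chi$, that is,
\begin{equation}\label{defF}
F(s)=\frac1{2a}\int_{X_s}\frac{\Omega}{\chi\wedge\omega_0}\,\omega_0 .
\end{equation}
Then $\int_\Sigma F\chi=\int_\Sigma\chi$. From $\chi\wedge\omega_0\le C\Omega$ and Lemma \ref{loj} we get
\begin{equation}\label{Fbound}
c\le F\le C|s|^{2\beta-2}\qquad\text{near each }s_i .
\end{equation}
Hence $\log F\in L^1(\Sigma)$, and $F\in L^p(\Sigma)$ for some $p>1$. (The exact asymptotics of $F$ are derived from a resolution in \cite{ZhY}. We do not need them.)

\begin{lemma}\label{limit}
There is $\varphi_\infty\in C^0(\Sigma)\cap C^\infty(\Sigma_{reg})$ such that, as currents on $\Sigma$,
\begin{equation}\label{limiteq}
\omega_\infty:=\chi+\ddbar\varphi_\infty=Fe^{\varphi_\infty}\chi .
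\end{equation}
\end{lemma}

\begin{proof}
Choose smooth positive functions $F^{(j)}\to F$ in $L^p$ with $\int F^{(j)}\chi=\int\chi$. By Theorem \ref{ay} and linear theory we can solve
\[
\chi+\ddbar\phi_j=F^{(j)}e^{\phi_j}\chi,\qquad
\chi+\ddbar h_j=F^{(j)}\chi,\qquad\int_\Sigma h_j\chi=0 .
\]
The $h_j$ are bounded in $W^{2,p}(\Sigma)$, which embeds compactly in $C^0(\Sigma)$. We have $\ddbar(\phi_j-h_j)=(e^{\phi_j}-1)F^{(j)}\chi$. So $\phi_j\le0$ at a maximum of $\phi_j-h_j$, and $\phi_j\ge0$ at a minimum. Therefore $|\phi_j|\le2\sup|h_j|\le C$. By their equations, the $\phi_j$ are then bounded in $W^{2,p}$, and a subsequence converges uniformly to a solution of \eqref{limiteq}. It is smooth on $\Sigma_{reg}$ by elliptic regularity.
\end{proof}

\begin{definition}\label{currents}
Let $B\subset\Sigma$ be a small disc with coordinate $s$, and let $\xi$ be a holomorphic frame of $L$ over $B$. It restricts to a holomorphic $1$-form on each smooth fibre. Put $\|\xi\|^2(s)=\int_{X_s}\ii\,\xi\wedge\bar\xi$. The currents in \eqref{gke} are
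\[
\omega_{WP}=-\ddbar\log\|\xi\|^2,\qquad
\Ric(\omega_\infty)=-\ddbar\log\frac{\omega_\infty}{\ii\,ds\wedge d\bar s},
\]
and $[s_i]=\ddbar\log|s|^2$ if $s$ is centred at $s_i$. Thus $[s_i]$ has mass $2\pi$, in keeping with the convention $\Ric\in2\pi c_1$.
\end{definition}

\begin{proposition}\label{current-eq}
These currents are well defined, and they satisfy \eqref{gke}.
\end{proposition}

\begin{proof}
Take $B$ so small that $B\setminus\{0\}\subset\Sigma_{reg}$, and let $m\ge1$ be the multiplicity of $X_0$. By Theorem \ref{kodaira}, $\alpha=ds\otimes\xi$ is a holomorphic $2$-form on $f^{-1}(B)$ whose divisor is $\frac{m-1}m$ times that of $s$. Hence $|s|^{-2(m-1)/m}\alpha\wedge\bar\alpha$ is a smooth positive volume form with vanishing Ricci form, and
\[
\Omega=e^{\phi}\,|s|^{-2(m-1)/m}\,\alpha\wedge\bar\alpha,\qquad\ddbar\phi=\chi,
\]
for a smooth function $\phi$ on $f^{-1}(B)$.

The difference between $\phi$ and a potential of $\chi$ on $B$ is pluriharmonic, and therefore constant on each smooth fibre. It descends to a harmonic function on $B\setminus\{0\}$, which is bounded near $0$ and so extends across $0$. Thus $\phi$ is itself a smooth potential of $\chi$ on $B$. Integrating $\Omega$ over the fibres gives
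\begin{equation}\label{density}
\omega_\infty=\frac1{2a}\,e^{\varphi_\infty+\phi}\,|s|^{-2(m-1)/m}\,\|\xi\|^2\,\ii\,ds\wedge d\bar s .
\end{equation}
By \eqref{Fbound} the logarithm of this density is locally integrable, and hence so is $\log\|\xi\|^2$. Applying $-\ddbar\log$ to the density yields \eqref{gke} on $B$.
\end{proof}

\begin{remark}\label{atoms}
The current $\omega_{WP}$ may have point masses at the $s_i$, and they cannot be dropped from \eqref{gke}. For example, let $Y$ be hyperelliptic of genus at least $2$, let $Y'$ be elliptic, and let $X\to\mathbf{CP}^1=Y/\pm$ be the minimal resolution of $(Y\times Y')/\pm$. There are no multiple fibres, and $\omega_{WP}=0$ on $\Sigma_{reg}$. Without the masses, \eqref{gke} would integrate to $4\pi=-\int\omega_\infty$.

There is no mass at a fibre of type $mI_b$. There $s$ is locally $x^m$ or $(xy)^m$, and integration over the fibres gives $c\le\|\xi\|^2\le C\log(1/|s|)$. Since $\omega_{WP}\geq0$ on $\Sigma_{reg}$, the function $-\log\|\xi\|^2$ is then subharmonic across $0$, with Lelong number zero. This remark is not used below.
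\end{remark}

Finally we recall the semi-flat form. On each smooth fibre, solve the Poisson equation
\[
(\omega_0+\ddbar\rho)|_{X_s}=\frac{\Omega}{2F\chi\wedge\omega_0}\,\omega_0|_{X_s},
\qquad\int_{X_s}\rho\,\omega_0=0 .
\]
This is possible because the right side has integral $a$, by \eqref{defF}. The solution is unique and depends smoothly on $s$, so $\rho\in C^\infty(X_{reg})$. The wedge product of a $(1,1)$-form with an area form from $\Sigma$ depends only on the restriction of the former to the fibres. Hence $\omega_{SF}=\omega_0+\ddbar\rho$ satisfies
\begin{equation}\label{sf}
2\,\omega_\infty\wedge\omega_{SF}=e^{\varphi_\infty}\Omega\qquad\text{on }X_{reg}.
\end{equation}
No estimate for $\rho$ near the singular fibres will be required.

\section{Estimates}

\subsection{The zeroth order and volume estimates}

We begin with the barrier. No prior bound for $\varphi$ is assumed.

\begin{lemma}\label{barrier}
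$\displaystyle\liminf_{t\to\infty}\ \min_X(\varphi-\varphi_\infty)\ge0$.
\end{lemma}

\begin{proof}
Cut off the subharmonic functions $|s|^\beta$ and $\log|s|^2$ outside a small disc around each $s_i$, and multiply them by a small positive constant. This gives smooth functions $\sigma$ and $\ell$ on $\Sigma_{reg}$ with
\[
0\le\sigma\le1,\qquad\ell\le0,\qquad
\eta:=\tfrac13\chi+\ddbar\sigma\ge0,\qquad\tfrac13\chi+\ddbar\ell\ge0 .
\]
Near $s_i$ we have $\ell\to-\infty$ and $\eta\ge c|s|^{\beta-2}\ii\,ds\wedge d\bar s$. By Lemma \ref{loj},
\[
\eta\wedge\omega_0\ge c|s|^{-\beta}\,\Omega\qquad\text{near }X_{s_i}.
\]
Fix $\epsilon\in(0,\frac12)$. Since $|s|^{-\beta}\to\infty$, we can choose $\zeta\in C_c^\infty(\Sigma_{reg})$ with $0\le\zeta\le1$ and
\begin{equation}\label{cone}
2\epsilon\,\eta\wedge\omega_0\ge e^{\varphi_\infty}\Omega\qquad\text{on }X_{reg}\cap\{\zeta<1\}.
\end{equation}
(If there are no singular fibres, take $\sigma=\ell=0$ and $\zeta=1$.)

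Consider the smooth form $\tilde\omega=\omega_0+\ddbar(\zeta\rho)+N\chi$ on $X$. It equals $\omega_0+N\chi$ outside a compact subset of $X_{reg}$. On each smooth fibre it agrees with $\zeta\omega_{SF}+(1-\zeta)\omega_0$, which is positive there. So we can fix $N>0$, depending on $\epsilon$, such that $\tilde\omega>0$ on $X$. Define $t_0$ by $(N+1)e^{-t_0}=\epsilon/3$, and for $0<\delta\le\epsilon$ put
\[
\psi=(1-\epsilon)\varphi_\infty+\epsilon\sigma+\delta\ell+e^{-t}\zeta\rho .
\]
On $X_{reg}$, for $t\ge t_0$,
\begin{align*}
\omega_t+\ddbar\psi
&=(1-\epsilon)\omega_\infty+\epsilon\eta+e^{-t}\tilde\omega
 +\big(\tfrac{2\epsilon}3-(N+1)e^{-t}\big)\chi+\delta\ddbar\ell\\
&\ge(1-\epsilon)\omega_\infty+\epsilon\eta+e^{-t}\tilde\omega>0 .
\end{align*}
Squaring, and using \eqref{sf} and \eqref{cone}, we obtain
\begin{equation}\label{subsol}
\begin{aligned}
e^t(\omega_t+\ddbar\psi)^2
&\ge2\big((1-\epsilon)\omega_\infty+\epsilon\eta\big)\wedge\big(\zeta\omega_{SF}+(1-\zeta)\omega_0\big)\\
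&\ge2(1-\epsilon)\zeta\,\omega_\infty\wedge\omega_{SF}+2\epsilon(1-\zeta)\,\eta\wedge\omega_0\\
&\ge(1-\epsilon)e^{\varphi_\infty}\Omega .
\end{aligned}
\end{equation}

Let $A=4+\sup|\varphi_\infty|$ and $H=e^t(\varphi-\psi+A\epsilon)$. Since $H\to+\infty$ at the singular fibres, $H$ attains a minimum on $[t_0,t_1]\times X_{reg}$ for any $t_1>t_0$. Suppose that this happens at a time greater than $t_0$. At that point $\omega\ge\omega_t+\ddbar\psi>0$, so \eqref{subsol} gives $u\ge\varphi_\infty+\log(1-\epsilon)\ge\varphi_\infty-2\epsilon$. Then
\[
0\ge e^{-t}\dot H=u-\big((1-\epsilon)\varphi_\infty+\epsilon\sigma+\delta\ell\big)+A\epsilon\ge\epsilon,
\]
a contradiction. Hence $H\ge\inf H(t_0)\ge-C_\epsilon$ for all $t\ge t_0$. Because $\ell\le0$, the constant $C_\epsilon$ does not depend on $\delta$. Letting $\delta\to0$, we find
\[
\varphi\ge\varphi_\infty-2A\epsilon-C'_\epsilon e^{-t}\qquad(t\ge t_0)
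\]
on $X_{reg}$, and by continuity on $X$. Now let $t\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{c0}
As $t\to\infty$, $\varphi\to\varphi_\infty$ uniformly on $X$. In particular $|\varphi|\le C$.
\end{proposition}

\begin{proof}
The measure $\mu=e^{\varphi_\infty}\Omega$ has mass $2a\int_\Sigma\omega_\infty=2a\int_\Sigma\chi$, while
\[
\int_Xe^t\omega^2=\int_Xe^t\omega_t^2=2a\int_\Sigma\chi+O(e^{-t}).
\]
Put $J(t)=\int_X(\varphi-\varphi_\infty)\mu$. The inequality $x\le e^x-1$ gives
\[
\dot J+J=\int_X(u-\varphi_\infty)\mu\le\int_Xe^t\omega^2-\int_X\mu\le Ce^{-t},
\]
so $\limsup J\le0$. By Lemma \ref{barrier}, the negative part of $\varphi-\varphi_\infty$ tends to zero uniformly. It follows that $\varphi\to\varphi_\infty$ in $L^1(X)$.

Since $\ddbar\varphi\ge-C\omega_0$, the sub-mean value inequality on coordinate balls of small radius $r$ gives
\[
\max_X(\varphi-\varphi_\infty)\le Cr^{-4}\|\varphi-\varphi_\infty\|_{L^1}+Cr^2+\kappa(r),
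\]
where $\kappa$ is a modulus of continuity of $\varphi_\infty$. Let $t\to\infty$, and then $r\to0$.
\end{proof}

\begin{corollary}\label{volume}
$|u|+|\dot\varphi|\le C$ on $[0,\infty)\times X$.
\end{corollary}

\begin{proof}
At each point of $X$, the integral $I=\int_t^{t+1}u=\varphi(t+1)-\varphi(t)+\int_t^{t+1}\varphi$ satisfies $|I|\le C$. Since $\dot u\le C$ by \eqref{lowerR}, we have $u(t)\ge I-C$ and $u(t+1)\le I+C$. Thus $u$ is bounded, and so is $\dot\varphi=u-\varphi$.
\end{proof}

Together with \eqref{evol}, this gives
\begin{equation}\label{phi}
\heat\varphi\ge\tr_\omega\omega_t-C .
\end{equation}

\subsection{A partial second order estimate}

\begin{lemma}\label{partial}
On $[0,\infty)\times X$ we have $T\le C$ and $\heat T\le C-c|\partial T|^2$.
\end{lemma}

\begin{proof}
We have $\omega_t\ge c\chi$. So for a large constant $A$, \eqref{sch2} and \eqref{phi} give
\[
\heat(\log T-A\varphi)\le-T+C\qquad\text{where }T>0 .
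\]
Hence $T\le C$ at a maximum of $\log T-A\varphi$ on $[0,t_1]\times X$, for any $t_1$. Since $\varphi$ is bounded, $T\le C$ everywhere. Now \eqref{sch2} reads
\[
\heat T\le T+CT^2-|\partial T|^2/T .
\]
This gives the second inequality on $X_{reg}$, and by continuity on $X$.
\end{proof}

\subsection{The gradient and scalar curvature estimates}

\begin{proposition}\label{scalar}
$|R|+|\partial u|^2\le C$ on $[0,\infty)\times X$.
\end{proposition}

\begin{proof}
Since $\ddbar u=-\Ric-\chi$ and $|\chi|=T\le C$, we have $|\overline\nabla\partial u|^2\ge\frac12|\Ric|^2-C$. Recall that $\heat u=T-1$ and that $u$ is bounded. With Lemma \ref{bochner}, these facts give
\begin{align*}
\heat|\partial u|^2&\le2|\partial u|^2-\tfrac12|\Ric|^2+|\partial T|^2+C,\\
\heat u^2&=2u(T-1)-2|\partial u|^2\le C-2|\partial u|^2 .
\end{align*}
By Lemma \ref{partial} there is $A>0$ with $\heat(AT)\le C-4|\partial T|^2$. Set
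\[
Q=R+4|\partial u|^2+6u^2+AT .
\]
Adding these inequalities to \eqref{evolR}, and using $R-\frac12R^2\le2-R$, we get
\[
\heat Q\le R-|\Ric|^2-4|\partial u|^2+C\le-R-4|\partial u|^2+C\le-Q+C .
\]
So $Q\le C$ by the maximum principle. As $R\ge-C$, the proposition follows.
\end{proof}

\subsection{The second order estimate}

\begin{proposition}\label{second}
For each compact set $K\subset X_{reg}$ there is $C_K$ such that
\[
C_K^{-1}\omega_t\le\omega\le C_K\,\omega_t\qquad\text{on }[0,\infty)\times K .
\]
\end{proposition}

\begin{proof}
It suffices to treat $K=f^{-1}(\overline{B'})$, where $B'\Subset B$ are discs and $B$ is relatively compact in a disc as in Theorem \ref{kodaira}(2). Constants may now depend on these discs. Lift the flow to $B\times\mathbf C$, and set
\[
W=e^{-t}|dz|^2,\qquad r=e^{-t}|z|^2,\qquad E=e^{-t}\tr_\omega\omega_0 .
\]
The $(1,0)$-form
\[
\theta=dz-\frac{\operatorname{Im}z}{\operatorname{Im}\tau}\,d\tau
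\]
is invariant under the deck transformations. It is therefore a smooth form on the compact set $f^{-1}(\overline B)$, so $\ii\,\theta\wedge\bar\theta\le C\omega_0$ and $e^{-t}|\theta|^2\le CE$. Also $|d\tau|^2\le CT\le C$. Hence
\begin{equation}\label{WE}
W\le C_0(E+r)\qquad\text{on }[0,\infty)\times B\times\mathbf C
\end{equation}
for some constant $C_0$.

Choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\overline{B'}$. As $\zeta$ is a function on the base, $|\partial\zeta|^2+|\Delta\zeta|\le CT\le C$. With \eqref{sch1} and \eqref{phi}, we have on $\{\zeta>0\}$
\begin{align*}
\heat\log W&\le0, & \heat\log\zeta^2&\le C\zeta^{-2},\\
\heat r&=-r-W, & \heat\varphi&\ge E-C .
\end{align*}
By \eqref{WE}, the function $Q=\log(\zeta^2W)-r-2C_0\varphi$ therefore satisfies
\begin{equation}\label{Qineq}
\heat Q\le C\zeta^{-2}+r+W-2C_0E\le-W+C(\zeta^{-2}+r).
\end{equation}

On a finite time interval $[0,t_1]$ the function $E$ is bounded, because it is defined on $X$. So \eqref{WE} shows that $Q\to-\infty$ uniformly as $|z|\to\infty$ or $\zeta\to0$, and $Q$ attains its maximum. At the maximum point,
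\[
\zeta^2W\le C(1+r)
\]
with $C$ independent of $t_1$. This follows from \eqref{Qineq} if the time is positive, and from \eqref{WE} with $E=2$ if the time is zero. At that point, then,
\[
Q\le\log(1+r)-r+C\le C .
\]
Thus $Q\le C$ everywhere and for all $t$.

Choose $M$ so that the compact set $D=\overline{B'}\times\{|z|\le M\}$ maps onto $K$. On $D$ the bound for $Q$ gives $W\le C$. Also $\omega_0\le C\ii\,(ds\wedge d\bar s+dz\wedge d\bar z)$ on $D$. Hence $E\le C(T+W)\le C$ there, and
\[
\tr_\omega\omega_t\le T+E\le C\qquad\text{on }K .
\]
Finally, on $K$ we have $e^t\omega_t^2=2(1-e^{-t})\chi\wedge\omega_0+e^{-t}\omega_0^2\ge c\,\Omega$, while $e^t\omega^2\le C\Omega$ by Corollary \ref{volume}. Since the dimension is two,
\[
\tr_{\omega_t}\omega=\frac{\omega^2}{\omega_t^2}\,\tr_\omega\omega_t\le C\qquad\text{on }K.\qedhere
\]
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem \ref{main}]
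The solution is global by Theorem \ref{longtime}. Let $\omega_\infty$ be the positive current of Lemma \ref{limit}. By Proposition \ref{c0},
\[
\omega(t)=\omega_t+\ddbar\varphi\ \longrightarrow\ f^*\chi+\ddbar f^*\varphi_\infty=f^*\omega_\infty
\]
as currents on $X$, and the limit lies in $[f^*\chi]=-2\pi c_1(X)$. This is part 1.

Part 2 follows from Lemma \ref{limit} and Proposition \ref{current-eq}.

For part 3, apply Proposition \ref{second} to the compact set $f^{-1}(f(K))\subset X_{reg}$. On this set $f^*\omega_\infty$ is smooth and $0<\omega\le C_K\omega_t$. Since $\omega_t\le C\omega_0$ and $\omega_t|_{X_s}=e^{-t}\omega_0|_{X_s}$, we obtain \eqref{bounds}. The scalar curvature is bounded by Proposition \ref{scalar}.
\end{proof}

\end{document}
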